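\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ARQ}{\mathcal{A}_{R,\QQ}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

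\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{The dimensions of principally polarized products of CM elliptic curves with field of moduli $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the maximal order of an imaginary quadratic field. We attach an explicit integer $d$ to its class group and show that $d$ divides the dimension of every polarized product of elliptic curves with complex multiplication by $R$ whose field of moduli is $\QQ$. Conversely, outside an explicit set of discriminants of density zero, every large multiple of $d$ is the dimension of an indecomposable principally polarized example. For the remaining discriminants this holds with $2d$. We give small explicit thresholds when the odd part of the class group is cyclic. In odd prime dimension, and for class number greater than one, we count the examples exactly.
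\end{abstract}

\section*{Introduction}

Let $K$ be an imaginary quadratic field with discriminant $\Delta$, maximal order $R$, class group $\Cl$ and class number $h$. An elliptic curve $E$ with complex multiplication (CM) by $R$ has field of moduli $\QQ$ only when $h=1$. A polarized product of $g$ such curves has more ways of being isomorphic to its Galois conjugates, and larger class groups appear. We ask which ones appear for a given $g$.

Fit\'e and Guitart \cite[Corollaries 2.16 and 2.17]{FG18} proved that if $E^g$ is isogenous to an abelian variety defined over $\QQ$, then the exponent of $\Cl$ divides $g$. For prime $g$ they showed that $h\in\{1,g\}$ or $(g,h)=(2,4)$, and they studied the converse for surfaces in \cite{FG20}. Principal polarizations with field of moduli $\QQ$ were enumerated on $E^2$ by G\'elin, Howe and Ritzenthaler \cite{GHR}. Narbonne \cite{Nar} then introduced the set $\ARQ(g)$ of isomorphism classes of indecomposable principally polarized products of $g$ elliptic curves with CM by $R$ which have field of moduli $\QQ$. He translated the Galois action into the language of hermitian lattices, obtained the condition on the exponent in this setting \cite[Proposition 9]{Nar}, and enumerated $\ARQ(2)$ and $\ARQ(3)$ by computer, using bounds on $h$ from an appendix by Fit\'e and Guitart. The Galois orbits in dimension $2$ have since been related to refined Humbert invariants \cite{LR}. We are not aware of a classification for any $g\geq4$.

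This article treats all dimensions. For a finite abelian group $Y$ with invariant factors $n_1,n_2,\dots$, ordered so that $n_{j+1}\mid n_j$, put
$$\kappa(Y)=\rad(n_2)\,n_4n_6n_8\cdots,$$
where $\rad(n)$ is the product of the primes dividing $n$. Let $T\subset\Cl$ be generated by the class of the prime above $2$ if $\Delta$ is even, and let $T=1$ otherwise. Put $X=\Cl/T$ if this quotient contains $(\ZZ/4\ZZ)^2$, and $X=\Cl$ if it does not. Our invariant is
$$d=\#X/\kappa(X).$$
It is a multiple of the exponent of $\Cl$, and $d=h$ when $\Cl$ is cyclic. We call $K$ \emph{exceptional} in the following two cases, which form a set of discriminants of density zero:
\begin{itemize}
\item[(E1)] $|\Delta|$ is a product of three primes congruent to $3$ modulo $4$;
\item[(E2)] $\Cl$ contains $(\ZZ/4\ZZ)^2$ and no prime factor of $\Delta$ is congruent to $\pm3$ modulo $8$.
\end{itemize}
We prove the following.
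\begin{itemize}
\item For every $K$, if $\ARQ(g)\neq\emptyset$ then $d\mid g$, and hence $h\mid g^2$ (Theorem \ref{necessary}).
\item If $K$ is not exceptional and $g$ is large enough, then $\ARQ(g)\neq\emptyset$ \emph{if and only if} $d\mid g$ (Theorem \ref{indec}).
\item If moreover the odd part of $\Cl$ is cyclic, then a principally polarized product with field of moduli $\QQ$ exists in every dimension $g=kd$ (Theorem \ref{existence}). It can be chosen indecomposable for $k\geq2$ if $h>1$ is odd, for $k=4$ and $k\geq6$ if $h$ is even, and for $k\geq14$ if $h=1$ (Theorem \ref{indec}).
\item If $g$ is an odd prime and $h>1$, then $\#\ARQ(g)$ is zero unless $h=g$, in which case it is given by a formula in the narrow class groups of a totally real field of degree $g$ (Theorem \ref{count}).
\end{itemize}
For instance, $\Delta=-5460$ has class group $(\ZZ/2\ZZ)^4$ and $d=4$, so that $h=g^2$ occurs for a principally polarized fourfold.

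For exceptional $K$ the existence statements hold with $2d$ in place of $d$, and we do not decide when this factor $2$ is needed. For each other field, finitely many $g$ remain open. Neither hypothesis of the third statement can simply be removed. If $\Cl\simeq(\ZZ/p\ZZ)^2$ with $p$ odd, then $d=p$ but Theorem \ref{necessary} excludes $g=p$. For $\Delta=-483$ and $-627$, which are of type (E1), we have $d=2$, but \cite[Table 1]{Nar} has no indecomposable surface, and a decomposable one would force $h\leq2$.

In Section \ref{sect1} we recall the dictionary of \cite{Nar} and introduce the symmetries of a lattice. In Section \ref{sect2} we obtain the divisibility from the representations of their Sylow subgroups. Section \ref{sect3} constructs unimodular lattices in modules over twisted group algebras. Projective representations and twisted group algebras were already used for the question up to isogeny in \cite{FG18,FG20}, following Ribet; here we also have to control complex conjugation and the degree of the polarization. In Section \ref{sect4} we glue these lattices into indecomposable ones, and Section \ref{sect5} contains the enumeration.

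\section{Hermitian lattices and their symmetries}\label{sect1}

\subsection{The Galois action}

A \emph{lattice} is an $R$-lattice $L$ with a positive definite hermitian form $H$ on $V=KL$. Its dual is $L^\#=\{v\in V\mid H(v,L)\subset R\}$. It is \emph{integral} if $L\subset L^\#$ and \emph{unimodular} if $L=L^\#$. We write $\overline L$ for the conjugate lattice, $L\langle c\rangle$ for $(L,cH)$, and $\fa\star L$ for $(\fa L,H/\Nm\fa)$. Direct sums of lattices are orthogonal. A prime in subscript denotes the primary part of an integer or of a finite abelian group, and the completion of a ring or a module. The set $\NN$ contains $0$.

By Eichler's theorem \cite[105:1]{OM63}, a lattice is uniquely a sum of indecomposable sublattices, its \emph{components}. A \emph{projector} of $L$ is a self-adjoint idempotent of $\End_R(L)$. It acts as $0$ or $1$ on each component.

We use \cite[Theorems 2, 3 and 4]{Nar} in the following form. Polarized products of $g$ elliptic curves over $\Qbar$ with CM by $R$ are equivalent to integral lattices of rank $g$. Principal polarizations correspond to unimodular lattices, and products to sums. Complex conjugation acts by $L\mapsto\overline L$, and the conjugates of $L$ over $K$ are the lattices $\fa\star L$. So the field of moduli is $\QQ$ exactly when $L\simeq\overline L\simeq\fa\star L$ for all $\fa$. We call such lattices \emph{rational}.

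For a subgroup $C\subset\Cl$, we say that $L$ is \emph{$C$-rational} if $\fa\star L\simeq L$ for all $\fa$ with class in $C$, and $\overline L\simeq\fb\star L$ for some $\fb$.

\begin{lem}\label{induce}
If $L$ is $C$-rational and $L'$ is $C'$-rational, then $L\otimes_RL'$ is $CC'$-rational. If $L$ is $C$-rational and $C\subset C''$, then $\bigoplus_{\fa\in C''/C}\fa\star L$ is $C''$-rational. Both operations preserve unimodularity.
\end{lem}
\begin{proof}
We have $\fa\star L=(\fa\star R)\otimes L$, where $\fa\star R$ is unimodular with conjugate isometric to $\fa^{-1}\star R$.
\end{proof}

\subsection{Symmetries}

A \emph{symmetry} of $L$ is a linear or antilinear bijection $\phi$ of $V$ such that $\phi L=\fa_\phi L$ and $H(\phi v,\phi v)=\Nm(\fa_\phi)H(v,v)$ for some fractional ideal $\fa_\phi$. The symmetries form a group in which $K^\times$ has finite index. The lattice is $C$-rational if and only if it has an antilinear symmetry and the ideals of its linear symmetries cover $C$.

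Let $\Gamma\supset K^\times$ be a group of symmetries. A \emph{$\Gamma$-lattice} is a lattice on whose space $\Gamma$ acts by symmetries with the same ideals $\fa_\phi$, the subgroup $K^\times$ acting by scalars. In such a space the $\Gamma$-lattices are the lattices stable under the order
$$\cO_\Gamma=\bigoplus_{\phi\in\Gamma/K^\times}\fa_\phi^{-1}\phi.$$
This condition is local and is preserved by duality. Note also that if a group $\Gamma$, finite modulo $K^\times$, only satisfies $\phi L=\fa_\phi L$, then averaging $H(\phi v,\phi v)/\Nm\fa_\phi$ gives a form for which it consists of symmetries.

\begin{lem}\label{two}
Suppose that $\Gamma/K^\times$ is a $2$-group, and let $L$ be a $\Gamma$-lattice which is unimodular at all odd primes. Assume one of the following:
\begin{enumerate}
\item $2$ ramifies in $K$;
\item $2$ splits in $K$ and all elements of $\Gamma$ are linear;
\item the generalized index $[L^\#:L]$ lies in $16^\ZZ$.
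\end{enumerate}
Then $V$ contains a unimodular $\Gamma$-lattice, which can be chosen to contain $L$ if $L$ is integral.
\end{lem}
\begin{proof}
The elements $b^{-1}\phi$ with $\phi\in\Gamma$ and $bR_2=\fa_\phi R_2$ form a compact group, whose stable lattices in $V_2$ are those of $\cO_\Gamma$. It equals $R_2^\times S$ for a Sylow pro-$2$ subgroup $S$. Let $\Lambda\subset V_2$ be any maximal integral stable lattice. We show that $D=\Lambda^\#/\Lambda$ is zero.

Every nonzero stable submodule of $D$ contains an element $y\neq0$ fixed by $S$ and killed by the radical of $R_2$. For each such $y$ the module $Ry$ is stable, so $H(y,y)\notin\ZZ_2$ by maximality. In case 1 this is impossible, since a rational element of the inverse of the radical lies in $\ZZ_2$. In case 2 we can take $y$ killed by one prime above $2$, which is impossible for the same reason.

In the remaining cases $2$ is unramified and $H(y,y)\equiv\frac12$. So $Ry\simeq R/2R$ is an orthogonal summand of $D$. If its complement were nonzero, it would contain a second such element $y'$, and $y+y'$ would contradict maximality. Hence $\#D\in\{1,4\}$. As $2$ is inert or $\Gamma$ exchanges the two primes above $2$, the index of one stable lattice in another is a power of $4$. Therefore $\#D\in[L^\#:L]\cdot16^\ZZ$, and $D=0$.
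\end{proof}

\section{A necessary condition on the dimension}\label{sect2}

The necessary condition holds for all polarizations and all orders of $K$.

\begin{theo}\label{necessary}
Let $(A,a)$ be a polarized abelian variety over $\Qbar$, isogenous to $E^g$ where $E$ has CM by $K$. If the field of moduli of $(A,a)$ is contained in $K$, then
$$g\in\NN h_p+\NN(p-1)d_p\quad\text{for every prime }p.$$
In particular $d\mid g$ and $h\mid g^2$.
\end{theo}

We prove it at the end of the section. Until then $p$ is a prime dividing $h$. Thus $R^\times=\{\pm1\}$, and $K\cap\QQ(\mu_{p^\infty})=\QQ$ because $1<h<|\Delta|$.

\subsection{Two preliminary lemmas}

\begin{lem}\label{kappa}
The integer $h/\kappa(\Cl)$ is $d$ or $2d$, and $h\mid d^2$. If $I\times I$ is a subquotient of an abelian $p$-group $Y$, and $I$ is killed by a power $m_0\geq p$ of $p$, then $\#I$ divides $m_0\kappa(Y)/p$.
\end{lem}
\begin{proof}
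Dividing by a subgroup of order $2$ halves one invariant factor, which gives the first claim. In terms of the invariant factors of $X$ we have $d=(n_2/\rad n_2)\,n_1n_3n_5\cdots$. The square of $n_1n_3\cdots$ is a multiple of $\#X$, and $n_2/\rad n_2$ is even if $X\neq\Cl$. Finally, the first invariant factor of $I$ divides $m_0$, and the $j$-th divides the $2j$-th invariant factor of $Y$.
\end{proof}

We need Kneser's theorem \cite{Kne}. Let a field $F$ of characteristic $0$ be generated over a subfield $k$ by a group $\mathcal G$ containing $k^\times$ with finite index. Suppose that the roots of unity of odd prime order in $\mathcal G$ lie in $k$, and that $1\pm\ii\in\mathcal G$ implies $\ii\in k$. Then $[F:k]=[\mathcal G:k^\times]$.

\begin{lem}\label{radicals}
Let $F$ be a field generated by a group $G_1$ which contains $K^\times$ with $p$-power index. Let $U$ be the torsion subgroup of $G_1$ and $k=K(U)$. Then $[F:k]=[G_1:G_1\cap k^\times]$. Moreover $G_1\cap k^\times=UK^\times$, unless $p=2$ and $G_1\cap k^\times=\langle UK^\times,1+\ii\rangle$.
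\end{lem}
\begin{proof}
Let $x\in G_1\cap K(\mu_\infty)$. Then $\gamma\mapsto\gamma(x)/x$ is a cocycle of the abelian group $\Gal(K(\mu_\infty)/K)\subset\widehat\ZZ^\times$ with values in $\mu_\infty$. By Sah's lemma its class is killed by all $\gamma-1$, hence by $\#R^\times=2$. So $x^2\in UK^\times$. Consequently every element of $G_1k^\times\cap K(\mu_\infty)$ has its square in $k$, and Kneser's theorem applies to $G_1k^\times$.

This also proves the last assertion for odd $p$. Let $p=2$ and $x\in G_1\cap k^\times$. We may assume $k\neq K$, so that $\ii\in U$. Write $x^2=\xi\beta$ with $\xi\in U$ and $\beta\in K^\times$. Since $\sqrt\beta\in K(\mu_{2^\infty})$, we have $\beta\in\{\pm1,\pm2\}K^{\times2}$. So $x$ lies in $\xi'K^\times$ or in $\xi'(1+\ii)K^\times$, where $\xi'\in\mu_{2^\infty}\cap k=U$.
\end{proof}

\subsection{Representations of $p$-groups of symmetries}

\begin{prop}\label{pgroup}
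Let $G\subset\GL_K(V)$ contain $K^\times$ with $p$-power index. Let $\iota$ be a homomorphism from $G$ to the group of fractional ideals which extends $\alpha\mapsto\alpha R$, and let $C\subset\Cl_p$ be the image of $G$. Then
$$[\Cl_p:C]\dim V\in\NN h_p+\NN(p-1)d_p.$$
\end{prop}
\begin{proof}
The kernel $U$ of $\iota$ is finite and consists of all torsion elements of $G$. It contains the commutators, and $G/UK^\times=C$. The kernel of the action of a subgroup on a nonzero subspace meets $K^\times$ trivially, so it lies in $U$ and $\iota$ passes to the image. Arguing by induction on $\dim V+[G:K^\times]$, we may therefore assume that $V$ is irreducible, that $V$ is not induced from a proper subgroup, and that no proper subgroup containing $K^\times$ maps onto $C$. By Clifford's theorem, every abelian normal subgroup of $G$ then spans a field. Moreover, every maximal subgroup containing $K^\times$ contains $U$.

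\medskip\noindent\textbf{First step: $U$ is cyclic.} This is a standard argument on $p$-groups. Let $U_1\subset U$ be maximal among the abelian subgroups normal in $G$. It is cyclic. If $U_1\neq U$, there is a subgroup $U_2\subset U$, normal in $G$, which contains $U_1$ with index $p$ and is not abelian. When $p=2$, the group $U_1$ has a subgroup of order $4$. Its centralizer in $G$ has index at most $2$, so it contains $U$. Thus $U_2$ is not dihedral, semidihedral or quaternion. By the classification of $p$-groups with a cyclic subgroup of index $p$, the elements of $U_2$ killed by $p$ form a group $(\ZZ/p\ZZ)^2$. This group is normal in $G$ and cannot span a field, a contradiction.

\medskip\noindent\textbf{Second step: a large subfield of $\End_K(V)$.} Let $m=\#U_p$, and let $m_0$ be the number of elements of $U_p$ central in $G$. Let $G_0$ be the centralizer of $U$, let $C_0$ be its image in $C$, and put $f=[G:G_0]=[C:C_0]$. Then $f$ divides $\varphi(m)/\varphi(m_0)$, where $\varphi$ is Euler's function.

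The commutator is an alternating pairing on $C_0$. Since $G$ acts trivially on $C_0$, its values are central, so they are killed by $m_0$. If $Z$ is its radical, then $C_0/Z\simeq I\times I$ with $I$ killed by $m_0$. Put $s=\#I$. A maximal isotropic subgroup has index $s$ in $C_0$. Its inverse image $G_1$ is abelian and normal, so it spans a field. By Lemma \ref{radicals} the degree of this field over $K$ is $\varphi(m)\#C_0/(st)$, where $t=2$ if $p=2$ and $1+\ii\in G_1$, and $t=1$ otherwise. Hence
\begin{equation}\label{multiple}
[\Cl_p:C]\dim V\quad\text{is a multiple of}\quad\frac{\varphi(m)}{f}\cdot\frac{h_p}{st}.
\end{equation}
If $m=1$, this number is $h_p$. Otherwise $m_0\geq p$, and $\varphi(m)/f$ is a multiple of $(p-1)m_0/p$. If $t=1$, Lemma \ref{kappa} shows that we get a multiple of $(p-1)d_p$.

If $t=2$, then $\iota(1+\ii)^2=2R$. So $\Delta$ is even and $T\subset Z$ has order $2$. When $X=\Cl/T$, Lemma \ref{kappa} applied to $X_2$ finishes the proof. When $X=\Cl$, the group $\Cl/T$ does not contain $(\ZZ/4\ZZ)^2$, so $I\simeq(\ZZ/2\ZZ)^j$ for some $j$. Let $r\geq2j$ be the $2$-rank of $\Cl$. As $d_2$ divides $h_2/2^{\lfloor r/2\rfloor}$, it remains by (\ref{multiple}) to prove that $r\geq2j+2$ when $f=\varphi(m)$.

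\medskip\noindent\textbf{Third step: the case $t=2$ and $f=\varphi(m)$.} Choose $y,y'\in G$ acting on $U$ by $\xi\mapsto\xi^{-1}$ and $\xi\mapsto\xi^5$. Then $y$ multiplies $1+\ii$ by $-\ii$, and $y'$ fixes it. Let $G'=\langle G_0,y\rangle$, with image $C'$ in $C$. Squares of elements of $G'$ centralize $G_0$, so $C'^2\subset Z$. If $T\not\subset C'^2$, then $[C':C'^2]\geq2\cdot4^j\cdot2$ and we are done.

Otherwise some $x\in G'$ satisfies $x^2=\beta\xi(1+\ii)$ with $\beta\in K^\times$ and $\xi\in U$. Write $yxy^{-1}=\xi_1x$ and $y'xy'^{-1}=\xi_2x$ with $\xi_1,\xi_2\in U$. Suppose that $x$ inverts $U$. Since it commutes with $x^2$, we get $\xi^2=-\ii$. But $(\xi_2x)^2=x^2$, so $y'$ fixes $x^2$ and $\xi^4=1$, a contradiction. Suppose that $x\in G_0$. Squaring gives $\xi_1^2=-\ii\xi^{-2}$ and $\xi_2^2=\xi^4$, hence $\xi_1^4\xi_2^2=-1$. But $[y,y']\in U$ commutes with $x$, which gives $\xi_2^{-1}\xi_1=\xi_1^5\xi_2$, again a contradiction.
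\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
The largest $R$-submodule of the period lattice of $A$ defines an isogeny $A'\to A$ which is universal among homomorphisms from products of elliptic curves with CM by $R$. This construction commutes with Galois conjugation. So the lattice $L$ of $A'$, with the pullback of $a$, satisfies $\fa\star L\simeq L$ for all $\fa$. For $p\mid h$, take a Sylow $p$-subgroup $G/K^\times$ of the linear symmetries of $L$ modulo $K^\times$. It maps onto $\Cl_p$, and Proposition \ref{pgroup} applies. For $p\nmid h$ there is nothing to prove. Finally $d_p\mid h_p$, and $h\mid d^2$ by Lemma \ref{kappa}.
\end{proof}

\section{Construction of principal polarizations}\label{sect3}

Put $d^*=2d$ if $K$ is exceptional and $d^*=d$ otherwise, and let $d_0=d_2^*\,h/h_2$. Thus $d_0=d^*$ when the odd part of $\Cl$ is cyclic.

\begin{theo}\label{existence}
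There is a $\Cl_2$-rational unimodular lattice of rank $d_2^*$, and hence a rational one of rank $d_0$. For each odd prime $p$ there is a rational unimodular lattice whose rank has $p$-part $d_p$.

In particular, suppose that $K$ is not exceptional and that the odd part of $\Cl$ is cyclic. Then a principally polarized product of $g$ elliptic curves with CM by $R$ and field of moduli $\QQ$ exists if and only if $d\mid g$.
\end{theo}

The last statement follows from the first and Theorem \ref{necessary}. The rest of the section proves the first two. We recall from genus theory that the ramified primes generate $\Cl[2]$, the only relation being the product of those which divide the squarefree part of $\Delta$. We identify a positive squarefree divisor $a$ of $\Delta$ with the ideal whose square is $aR$.

\subsection{Binary lattices}

\begin{lem}\label{binary}
Let $n,n'$ be coprime positive squarefree divisors of $\Delta$, both congruent to $1$ modulo $4$ if $\Delta$ is odd. Let $C$ be generated by their classes. There is a $C$-rational unimodular lattice of rank $2$.
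\end{lem}
\begin{proof}
Let $a,b$ be the squarefree parts of $n|\Delta|$ and $n'|\Delta|$. Their ideals $\fa,\fb$ generate $C$, and every odd prime factor of $\Delta$ divides $ab$. Let $V$ be the rational quaternion algebra with $x^2=-a$, $y^2=-b$ and $xy=-yx$. If $\Delta$ is odd then $-a\equiv1\bmod4$, so $V$ splits at $2$. Thus all finite primes ramified in $V$ divide $\Delta$, and $K$ embeds in $V$. We view $V$ as a left $K$-space, with $H(v,v)$ the reduced norm. Let $\Gamma$ be generated by $K^\times$ and the right multiplications by $x$ and $y$, with ideals $\fa$ and $\fb$, and choose a lattice $L$ stable under $\cO_\Gamma$.

At an odd prime $\ell$, the order $\cO_\Gamma$ is generated by two anticommuting elements whose squares are units, so it equals $\End(L_\ell)$. Hence $L_\ell^\#=\fc L_\ell$ for an ideal $\fc=\overline\fc$. We claim that $\fc$ is generated by a power of $\ell$. If not, then $\ell\mid\Delta$ and $\fc$ has odd valuation. A multiple of $H$ then induces a nondegenerate alternating form on the plane $L_\ell/\sqrt\Delta L_\ell$, for which every self-adjoint operator is scalar. But if, say, $\ell\mid a$, then $x/\sqrt\Delta$ is self-adjoint and its reduction is not scalar. This proves the claim. After scaling $H$ by a positive rational number, $L$ is unimodular at all odd primes.

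If $2$ is inert, then $V_2$ is a hyperbolic plane, so $[L^\#:L]\in16^\ZZ$. Thus Lemma \ref{two} always gives a unimodular $\Gamma$-lattice. Finally, every unimodular lattice $L$ of rank $2$ satisfies $\overline L\simeq\fc\star L$ for some ideal $\fc$ \cite[Proposition 10]{Nar}.
\end{proof}

In case (E1) we have $d_2^*=h_2$, and $\bigoplus_{\fa\in\Cl_2}\fa\star R$ proves the first assertion of Theorem \ref{existence}. Suppose next that $K$ is not of type (E1) and that $\Cl$ does not contain $(\ZZ/4\ZZ)^2$. Then $d_2=h_2/2^{\lfloor r/2\rfloor}$, where $r$ is the $2$-rank of $\Cl$. By Lemma \ref{induce}, it suffices to find $\lfloor r/2\rfloor$ disjoint pairs as in Lemma \ref{binary} within a basis of $\Cl[2]$.

If $\Delta$ is even, any basis of ramified primes will do. If $\Delta$ is odd, let $q_1,\dots,q_{2l+1}$ be its prime factors congruent to $3$ modulo $4$. The products $q_jq_{j+1}$ and the other prime factors form a basis. If $l\neq1$, we pair the $j$-th product with the $(j+l)$-th, and the other primes among themselves. If $l=1$, there is at least one other prime. We pair the two products with other primes (only one of them if $r=3$), and the remaining primes among themselves.

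\subsection{Twisted group algebras}\label{algebras}

Let $Y\subset\Cl_p$ be a subgroup with invariant factors $n_1,n_2,\dots$ such that $m=n_2\geq3$. Choose a subgroup $C\simeq\prod_j(\ZZ/n_{2j}\ZZ)^2$ of $Y$ and put $s=\sqrt{\#C}$. Then
\begin{equation}\label{rank}
[Y:C]\,s\,\varphi(m)=(p-1)\,\#Y/\kappa(Y).
\end{equation}
Represent a basis of $C$ by integral ideals $\fa_1,\dots,\fa_{2l}$ prime to $2\Delta$, whose classes have orders $\nu_j$ with $\nu_{2j-1}=\nu_{2j}$. Write $N_j=\Nm\fa_j$ and $\fa_j^{\nu_j}=\alpha_jR$.

Let $M$ be a CM field which contains a primitive $m$-th root of unity $\zeta$ and does not contain $K$. Fix an ideal $\fb$ prime to $2\Delta$ and integers $a_0,\dots,a_{2l}$, all zero if $p$ is odd. Let $B$ be the $KM$-algebra with generators $x_1,\dots,x_{2l}$ and relations
$$x_j^{\nu_j}=\zeta^{a_j\nu_j/2}\alpha_j,\qquad x_{2j-1}x_{2j}=\zeta^{m/\nu_{2j}}x_{2j}x_{2j-1},$$
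all other pairs commuting. It is a tensor product of symbol algebras, central simple of degree $s$. The nontrivial automorphism of $KM/M$ extends to an involutive automorphism of $B$ with $x_j\mapsto\zeta^{a_j}N_jx_j^{-1}$. Let $\widetilde B=B+B\sigma$, where $\sigma$ induces this automorphism and $\sigma^2=\zeta^{a_0}\Nm\fb$. This is a central simple $M$-algebra of degree $2s$, and $\widetilde B\otimes_MKM$ is Brauer equivalent to $B$. Complex conjugation on $KM$ extends to an anti-involution $*$ of $\widetilde B$ with $x_jx_j^*=N_j$ and $\sigma\sigma^*=\Nm\fb$.

Let $\cB$ be the order generated by $\cO_{KM}$ and the $\fa_j^{-1}x_j$, and let $\widetilde\cB=\cB+\cB\fb^{-1}\sigma$. Locally their structure constants are units. So $\cB$ is an Azumaya algebra away from $p$, and so is $\widetilde\cB$ wherever, in addition, $KM/M$ is unramified.

We can now treat an odd prime $p$. If $\Cl_p$ is cyclic, we take $\bigoplus_{\fa\in\Cl}\fa\star R$. Otherwise let $Y=\Cl_p$, $M=\QQ(\zeta)$ and $\fb=R$. Since $B$ splits away from $p$, the class $2[\widetilde B]$ is trivial away from the unique prime of $M$ above $p$. It is therefore trivial, by reciprocity. As $s$ is odd, $B$ is split. A $\cB$-lattice in its simple module, with an averaged form, is an integral lattice $L$ of rank $s\varphi(m)$ whose linear symmetries cover $C$.

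We apply Zarhin's trick \cite{Zar}. Choose $b\geq2$ with $bL^\#\subset L$, and $S\in M_4(\ZZ)$ with ${}^tSS=b-1$. The lattice
$$L'=\{(v,w)\in(L^\#)^4\oplus(L^\#)^4\mid w-Sv\in L^4\}$$
is integral and contains $L^8$ with index $[L^\#:L]^4$, so it is unimodular. Then $L'\oplus\overline{L'}$ is $C$-rational. Lemma \ref{induce} and (\ref{rank}) give the second assertion of Theorem \ref{existence}.

\subsection{The prime $2$}

Suppose finally that $\Cl$ contains $(\ZZ/4\ZZ)^2$, and take $p=2$. We can no longer afford Zarhin's trick. Instead we choose $\fb$ and the $a_j$ so that the local obstructions vanish.

\medskip\noindent\textbf{First step: the choice of $C$ and $M$.} If $K$ is not exceptional, then $\Delta$ has a prime factor $q_0\equiv\pm3\bmod8$. The genus character at $q_0$ is faithful on $T$, so $\Cl_2=T\times Y$ for a subgroup $Y\simeq X_2$. If $K$ is exceptional, let $Y=\Cl_2$. Choose $C$ as in Section \ref{algebras}. Then $m\geq4$, and $T\cdot C[2]$ has index at most $2$ in $\Cl[2]$.

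If the index is $2$, choose an odd prime $n\mid\Delta$ whose class is not in $T\cdot C[2]$. If the index is $1$, $K$ is exceptional and $\Delta$ is odd, let $n$ be any prime factor of $\Delta$. In these two cases put $M=\QQ(z)$ with $z^2=\zeta n$. Otherwise $n$ is not defined and $M=\QQ(\zeta)$.

The field $M$ is abelian over $\QQ$ and ramified at no more than two primes. As $\Delta$ has at least three prime factors, $K\not\subset M$. The prime $2$ is totally ramified in $M$, because $z-1$ satisfies an Eisenstein polynomial over $\QQ_2(\zeta)$. So $M=M^+(\ii)$ is ramified over its real subfield $M^+$ at the prime above $2$ and at no other finite prime. Let $\cQ$ be the set of odd prime factors of $\Delta$ other than $n$. The extension $KM/M$ is unramified above all odd primes outside $\cQ$, by Abhyankar's lemma in the case of $n$.

Let $C'$ be generated by $C$, $T$ and the class of $n$. We shall construct a $C'$-rational unimodular lattice of rank $s[M:\QQ]$. This suffices by Lemma \ref{induce}, because $[\Cl_2:C']\,s[M:\QQ]$ divides $d_2^*$. Indeed, by (\ref{rank}) this number is $d_2$ if $K$ is not exceptional. If $K$ is exceptional, it is $d_2$ or $2d_2$ for odd $\Delta$, and it divides $h_2/\kappa(\Cl_2)$ for even $\Delta$.

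\medskip\noindent\textbf{Second step: the algebra at a prime $q\in\cQ$.} Let $\fq$ be the prime of $K$ above $q$. Since $\alpha_j\overline\alpha_j=N_j^{\nu_j}$, we can write
$$\alpha_j=(-1)^{\delta_j}N_j^{\nu_j/2}\gamma_j^{\nu_j},\qquad\delta_j=\delta_j(q)\in\{0,1\},\quad\gamma_j\in1+\fq R_q,\quad\gamma_j\overline\gamma_j=1.$$
Put $y_j=x_j/\gamma_j$ and $t_j=\zeta^{a_j}N_j$. Then $y_j^{\nu_j}=(-1)^{\delta_j}t_j^{\nu_j/2}$, $\sigma y_j\sigma^{-1}=t_jy_j^{-1}$ and $y_jy_j^*=N_j$. The $y_j$ generate an Azumaya algebra $\cB'$ over $\cO_{M,q}$. We compute an element of $\cB'$ which acts on it as $\sigma$ does.

Consider the first pair, and write $\nu=\nu_1$. The operators $P_j(v)=t_j^{-1}y_jvy_j$, for $j=1,2$, commute, and $P_j^{\nu/2}$ fixes $w=y_1^{\delta_2}y_2^{\delta_1}$. Hence both fix
$$u_1=\frac2\nu\sum_{0\leq e,e'<\nu/2}P_1^eP_2^{e'}(w).$$
This means that $u_1y_j=t_jy_j^{-1}u_1$ for $j=1,2$, so $u_1^2$ is a scalar. Put $c=N_1^{\delta_2}N_2^{\delta_1}$ and $\lambda=t_1^{\delta_2}t_2^{\delta_1}\zeta^{\delta_1\delta_2m/\nu}$. We have $P_j(v)^*=P_j^{-1}(v^*)$ and $P_1^{\delta_2}P_2^{\delta_1}(w^*)=c\lambda^{-1}w$, so $u_1^*=c\lambda^{-1}u_1$. The sum has $\nu^2/4$ non-proportional monomials $v$, each with $vv^*=c$. Taking the constant term gives $u_1u_1^*=c$, and hence $u_1^2=\lambda$.

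Let $u$ be the product of these elements over all pairs, and let $\tau=\sigma u^{-1}$. Then $\tau$ is antilinear over $K$ and commutes with $\cB'$. If $j'$ denotes the index paired with $j$, we have
$$\tau\tau^*=\frac{\Nm\fb}{c_q},\qquad\tau^2=\zeta^{e_q}\frac{\Nm\fb}{c_q},\qquad e_q\equiv e_q^0+a_0+\sum_{j\geq1}a_j\delta_{j'}(q)\pmod2,$$
where $c_q=\prod_jN_j^{\delta_{j'}}$ and $e_q^0$ do not depend on $\fb$ or on the $a_j$.

\medskip\noindent\textbf{Third step: the choice of $\fb$ and the $a_j$.} We claim that the functions $\delta_j$ and the constant function span $\FF_2^\cQ$. Write $\fa_j^{\nu_j/2}=\beta_j\mathfrak d_j$, with $\beta_j\in K^\times$ and $\mathfrak d_j$ a product of distinct ramified primes. Then $\alpha_j/N_j^{\nu_j/2}=\pm\beta_j/\overline\beta_j$. So, up to a constant, $\delta_j(q)$ is $v_\fq(\mathfrak d_j)$. The classes of the $\mathfrak d_j$, the group $T$ and the class of $n$ generate $\Cl[2]$, and the relation between ramified primes involves every $q\in\cQ$. This proves the claim. Hence the parities of the $e_q$ can be prescribed freely.

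By genus theory we can choose $\fb$ so that $\Nm\fb/c_q$ is a square in $\ZZ_q$ for all $q\in\cQ$, provided that $\cQ$ omits some prime factor of $\Delta$. We then make all $e_q$ even. If $\cQ$ omits none, then $K$ is not exceptional, and we do the same for all $q\neq q_0$. If $\Nm\fb/c_{q_0}$ is a square in $\ZZ_{q_0}$, we make $e_{q_0}$ even. If not, $2\Nm\fb/c_{q_0}$ is a square; we replace $\tau$ by $(1+\ii)\tau$ and make $e_{q_0}+m/4$ even. In all cases, after multiplying $\tau$ by a unit of $\cO_{M,q}$, we get
\begin{equation}\label{tau}
\tau^2=\tau\tau^*=1\quad\text{at every }q\in\cQ.
\end{equation}

\medskip\noindent\textbf{Fourth step: the lattice.} For $q\in\cQ$, the algebra $\widetilde B_q$ is the tensor product of $\QQ_q\cB'$ and of the quaternion algebra generated by $K_qM_q$ and $\tau$. Both are split. So $\widetilde B$ splits at all odd primes, hence everywhere by reciprocity. Its simple module $V$ has dimension $s$ over $KM$. Let $\Gamma$ be generated by $K^\times$, $\zeta$, the $x_j$, $\sigma$, by $z$ if it is defined, and by $1+\ii$ if $\Delta$ is even. Then $\Gamma/K^\times$ is a $2$-group. Every $\widetilde\cB$-lattice is a $\Gamma$-lattice for an averaged form $H$, whose adjoint involution is $*$, and every $\Gamma$-lattice is $C'$-rational.

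Choose a $\widetilde\cB$-lattice $L$ such that, for $q\in\cQ$, we have $L_q=R_q\otimes_{\ZZ_q}L'$ with $L'$ a $\cB'$-lattice in the fixed space of $\tau$. Since $\cB$ is Azumaya away from $2$, there is an ideal $\fc$ of $KM$, prime to $2$, such that $L^\#=\fc L$ away from $2$. It is invariant under $\sigma$ and under complex conjugation. So outside $\cQ$ it comes from $M^+$, because $KM/M^+$ is unramified there. At $q\in\cQ$, the form $H$ is $\QQ_q$-valued on $L'$ by (\ref{tau}). The dual of $L'$ is thus another $\cB'$-lattice in the fixed space of $\tau$, so $\fc$ comes from $M$, and hence from $M^+$.

As $M/M^+$ is ramified at a finite prime, the norm maps the class group of $M$ onto the narrow class group of $M^+$. Write $\fc=\eta\,\mathfrak e\overline{\mathfrak e}$, with $\mathfrak e$ an ideal of $M$ and $\eta\in M^+$ totally positive. Replacing $L$ by $\mathfrak eL$ and $H(v,w)$ by $H(\eta v,w)$, we make $L$ unimodular at all odd primes. If $\Delta$ is even, Lemma \ref{two} concludes.

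If $\Delta$ is odd, write $H=\Tr_{KM/K}\circ\Psi$ with $\Psi$ hermitian over $KM$. Then $[L^\#:L]$ is the $2$-part of $\operatorname{disc}(M)^{2s}\Nm_{KM/\QQ}(\det\Psi)$, where the determinant is evaluated on a generator of $\bigwedge^sL_2$. The map $(\sigma^2)^{-s/2}\bigwedge^s\sigma$ is a semilinear involutive isometry of $\bigwedge^sL_2$. As $KM/M$ is unramified above $2$, it fixes a generator. For this generator $\det\Psi$ lies in $M_2^+$, so its norm is a fourth power. Since $s$ is even, $[L^\#:L]\in16^\ZZ$ and Lemma \ref{two} applies again. This completes the proof of Theorem \ref{existence}.\qed

\section{Indecomposable principal polarizations}\label{sect4}

\begin{theo}\label{indec}
The set $\ARQ(g)$ is nonempty for every sufficiently large multiple $g$ of $d^*$. It is nonempty for $g=kd_0$ in each of the following cases:
\begin{enumerate}
\item $h=1$ and $k\geq14$;
\item $h>1$ is odd and $k\geq2$;
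\item $h$ is even, and $k=4$ or $k\geq6$.
\end{enumerate}
\end{theo}

We use equivariant forms of the classical gluing constructions: Construction A, Turyn's construction and Kneser's neighbours (see \cite{CS}). For an integral lattice $F$, put $D(F)=F^\#/F$. The unimodular overlattices of $F$ correspond to the \emph{Lagrangians} of $D(F)$, that is, the submodules equal to their orthogonal.

\subsection{Gluing at $2$}\label{glue}

Assume $h>1$. Represent a basis of the odd part of $\Cl$ by ideals $\fa_j$ prime to $3h\Delta$, of orders $\nu_j$, with $\fa_j^{\nu_j}=\alpha_jR$. In the commutative algebra $K[x_1,x_2,\dots]/(x_j^{\nu_j}-\alpha_j)$, let $\Omega$ be the order generated by the $\fa_j^{-1}x_j$. We make the monomials orthogonal and give $\prod x_j^{e_j}$ the norm $\prod(\Nm\fa_j)^{e_j}$. Then $\Omega$ is unimodular, with one component $\Omega_c\simeq c\star R$ for each class $c$ of odd order. The multiplications by monomials and the conjugation $x_j\mapsto\Nm(\fa_j)x_j^{-1}$ generate with $K^\times$ a group $\Gamma_\Omega$ of symmetries.

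Let $\Lambda$ be a $\Cl_2$-rational unimodular lattice of rank $d_2^*$, with $\Lambda=R$ if $h$ is odd. Let $\Gamma_\Lambda/K^\times$ be a Sylow $2$-subgroup of its symmetries modulo $K^\times$. Put $L=\Lambda\otimes\Omega$, of rank $d_0\geq2$. Let $\Gamma$ consist of the $\phi\otimes\psi$, with $\phi\in\Gamma_\Lambda$ and $\psi\in\Gamma_\Omega$ both linear or both antilinear. Every $\Gamma$-lattice is rational, and the stabilizer in $\Gamma/K^\times$ of a component of $L$ is a $2$-group. We identify $W=L/2L$ with $D(L\langle2\rangle)$.

\begin{lem}\label{theta}
There is a self-adjoint $\theta\in\End_R(L)$ which commutes with $\cO_\Gamma$ on $W$, whose blocks with respect to the components of $L$ are all nonzero modulo $2$, and such that $1+\theta$ is nonzero modulo $2$ on each component.
\end{lem}
\begin{proof}
Let $\mathcal S$ be the group of self-adjoint endomorphisms. Then $\mathcal S/2\mathcal S$ is a sum of nonzero spaces indexed by the unordered pairs of components, equal or not. The group $\Gamma/K^\times$ permutes them by conjugation. The stabilizer of each is a $2$-group, so it fixes a nonzero vector there. Summing over orbits gives an invariant $\theta$ with nonzero blocks. If $L$ is decomposable, the last property follows from the off-diagonal blocks.

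Otherwise $\Gamma/K^\times$ is a $2$-group. The determinant is a polynomial of degree $d_0$ in $d_0^2$ variables on $\mathcal S/2\mathcal S$, so it has an even number of zeros by the Chevalley--Warning theorem. As $0$ is a fixed zero, there is another one, and it differs from $1$.
\end{proof}

The condition on the blocks shows that, for projectors $e,e'$ of $L$,
\begin{equation}\label{connected}
e'\theta=\theta e\text{ on }W\quad\Longrightarrow\quad e=e'\in\{0,1\}.
\end{equation}
The matrix $u=\left(\begin{smallmatrix}1+\theta&\theta\\\theta&1+\theta\end{smallmatrix}\right)$ is an equivariant isometry of $W^2$ which fixes the diagonal pointwise.

\begin{lem}\label{frame}
Let $L'$ be a unimodular overlattice of a lattice $F$ with $2F^\#\subset F$, whose components are saturated in $L'$. Suppose that $L'/F$ does not contain the graph of a bijection $D(F_1)\to D(F_2)$ for two components $F_1\neq F_2$. Then every projector $e$ of $L'$ is a projector of $F$.
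\end{lem}
\begin{proof}
As $2L'\subset F$, the isometry $\epsilon=2e-1$ preserves $F$ and permutes its components. We have $(1+\epsilon)F^\#\subset eF\subset L'$, so by hypothesis $\epsilon$ preserves each component. Then $e$ preserves their spans, and hence the components themselves.
\end{proof}

Call a unimodular $\Gamma$-lattice \emph{good} if it contains a saturated equivariant copy of $L\langle2\rangle$ which is orthogonal to none of its components. For example, $L^2$ with its diagonal is good.

\begin{prop}\label{step}
If $L'$ is good, there is an indecomposable good lattice of rank $\rk L'+2d_0$.
\end{prop}
\begin{proof}
The orthogonal complement $Q$ of $L\langle2\rangle$ in $L'$ has no unimodular component. The lattice $L'\oplus L^2$ is obtained from $P=L\langle2\rangle^2$ and $P'=Q\oplus L\langle2\rangle$ by gluing along an equivariant anti-isometry $\gamma\colon W^2\to D(P')$ which respects the two summands. Let $L''$ be obtained by gluing along $\gamma u$ instead. Its gluing group is a graph, and under $\gamma u$ the image of each component of $P$ has nonzero projections on both summands of $D(P')$. So Lemma \ref{frame} applies to $F=P\oplus P'$.

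Thus a projector $e$ of $L''$ acts by projectors $e_1,e_2$ on the summands of $P$, and by a projector $e'$ on the second summand of $P'$. Since it preserves the graph, $e'\theta=\theta e_1$ and $e'(1+\theta)=(1+\theta)e_2$ on $W$. By (\ref{connected}), after replacing $e$ by $1-e$ if necessary, we have $e_1=e'=0$. Then $e_2=0$ by Lemma \ref{theta}. So $e$ vanishes on $P$, hence on $D(P')$, hence on $P'$. Therefore $L''$ is indecomposable, and it is good because $P$ is saturated.
\end{proof}

\begin{prop}\label{seven}
If $h$ is even, there is an indecomposable good lattice of rank $7d_0$.
\end{prop}
\begin{proof}
The rank of $\Lambda$ is even, so Lemma \ref{two} applies to $\Lambda\langle2\rangle$. Tensoring with $\Omega$ gives a stable Lagrangian $W_0\subset W$. Let $\mathcal H_0$ be the even subcode of the binary Hamming code of length $7$, numbered so that $0001111\in\mathcal H_0$. Then
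$$\cC_0=W\otimes\mathcal H_0+W_0\otimes(1111111)$$
is a stable Lagrangian of $W^7$. Its nonzero words have at least three nonzero entries, and these are equal if there are exactly three. Its words supported on the first three coordinates are the $(y,y,y,0,0,0,0)$ with $y\in W_0$. Those supported on the last four are the $(0,0,0,y,y,y,y)$ with $y\in W$.

Let $\cC$ be obtained by applying $u$ to the first two coordinates. Since $u$ fixes the diagonal, $\cC$ has minimum weight $3$ and the same words on these two supports. By Lemma \ref{frame}, a projector $e$ of the corresponding overlattice of $L\langle2\rangle^7$ is given by projectors $e_1,\dots,e_7$ of $L$. The words supported on the last four coordinates give $e_4=\dots=e_7$.

A word of $\mathcal H_0$ beginning with $101$ gives words $w(y)=((1+\theta)y,\theta y,y,\dots)$ of $\cC$, for $y\in W$. The word $ew(y)-w(e_4y)$ is supported on the first three coordinates. So the nondegenerate module $(e_3-e_4)W$ lies in $W_0$. It must be zero, and then the whole word is zero. Hence $e_2\theta=\theta e_4$ and $e_1(1+\theta)=(1+\theta)e_4$ on $W$. By (\ref{connected}) we may assume $e_2=e_4=0$. Taking adjoints in the last equation then gives $e_1=0$.
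\end{proof}

\subsection{Gluing at $3$}

\begin{prop}\label{three}
If $h>1$ is odd, there are indecomposable rational unimodular lattices of ranks $2h$ and $3h$. The second can be chosen good.
\end{prop}
\begin{proof}
Here $L=\Omega$ and $|\Delta|$ is a prime greater than $3$. The group $(R/3R)^\times$ is a $2$-group, so $\alpha_j$ has a unique $\nu_j$-th root in it. Dividing $x_j$ by this root identifies $\Omega/3\Omega$ with the group ring $(R/3R)[\Cl]$, with its standard form and involution.

Let $F_0$ be $R\langle3\rangle^2$ or $R\langle3\rangle\oplus(R\otimes A_2)$, where $A_2$ is the root lattice. Then $D(F_0)=(R/3R)^2$, with form $(a\overline a+b\overline b)/3$ or $(a\overline a-b\overline b)/3$. It has complementary Lagrangians $\cC_\pm=\{(a,\pm\lambda a)\}$, with $\lambda\overline\lambda=-1$ in the first case and $\lambda=1$ in the second. Both are preserved by an antilinear isometry of $F_0$, namely $(a,b)\mapsto(\overline b,-\overline a)$ in the first case and conjugation in the second. Hence
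$$\cC=\Big\{(x+y_c)_{c\in\Cl}\ \Big|\ x\in\cC_+,\ y_c\in\cC_-,\ \sum_cy_c=0\Big\}$$
is a Lagrangian of $D(\Omega\otimes F_0)=D(F_0)^{\Cl}$ which defines a rational unimodular lattice $L'$. We call the $h$ factors $D(F_0)$ blocks.

Define the degree of a rank one module $\fb v$ as $\Nm(\fb)H(v,v)$. It is additive under orthogonal projections, and it is a positive integer in an integral lattice. In $\Omega_c$ it is the norm of an integral ideal which, for given $\fb$, is principal for only one $c$. In $\Omega_c\otimes A_2\subset\Omega_c^3$ it is at least $2$. The duals of $R\langle3\rangle$ and $A_2$ are isometric to $R\langle1/3\rangle$ and $A_2\langle1/3\rangle$.

We claim that $L'$ has no submodule $\fb v$ of degree $1$. This is clear inside $\Omega\otimes F_0$. Otherwise $\fb v$ contains a vector giving a nonzero word of $\cC$. If $x\neq0$, all blocks of this word are nonzero, and the degree is at least $(1+2+2)/3$. If $x=0$, at least two blocks have two nonzero entries each, and the degree is at least $4/3$.

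It follows that every rank one submodule of degree $2$ or $3$ lies in a component of $L'$. So a projector $e$ of $L'$ is $0$ or $1$ on each of the $2h$ summands $\Omega_c\langle3\rangle$ or $\Omega_c\otimes A_2$. Apply $e$ to a word with entries $y$ and $-y$ in two blocks and $0$ elsewhere, where $y$ generates $\cC_-$. The image vanishes on a third block, so it has $x=0$ and its entries in the two blocks are opposite elements of $\cC_-$. Thus $e$ takes the same value on the four summands involved, and $e\in\{0,1\}$. In rank $3h$, a root of $A_2$ gives the required copy of $\Omega\langle2\rangle$.
\end{proof}

\subsection{Gluing lattices of different ranks}

\begin{prop}\label{large}
Let $L_1,\dots,L_t$ be rational unimodular lattices. Every sufficiently large multiple of the greatest common divisor of their ranks is the rank of an indecomposable rational unimodular lattice.
\end{prop}
\begin{proof}
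In this proof $\Gamma$ is the group of symmetries of $L_1\oplus\dots\oplus L_t$ which preserve the span of each summand. Every $\Gamma$-lattice is rational. The order $L_0=\cO_\Gamma$, with orthogonal summands and $H(\phi,\phi)=\Nm\fa_\phi$, is a unimodular $\Gamma$-lattice. Put $L=L_0\oplus\dots\oplus L_t$, and let $y\in L^n$ be a $\ZZ$-basis of $L$.

Suppose that a projector $e$ of $L$, acting diagonally, preserves $\cO_\Gamma y+bL^n$ for all $b\geq1$. Then $ey\in\cO_\Gamma y$, so $e$ acts on $L$ as an element $\xi\in\cO_\Gamma$. As $R\cdot1$ is a component of $L_0$, we get $\xi=e(1)\in\{0,1\}$. There are finitely many projectors, so we can fix $b$ such that only $0$ and $1$ preserve $\cO_\Gamma y+bL^n$. Choose a prime $\ell\equiv1\bmod8$ not dividing $b$, and put $c=\ell b$ and $P=\ell\cO_\Gamma y+cL^n$.

Let $\mu$ be a large integer. For each $j$ we choose a list of $k_j$ vectors $w\in\ZZ^n$. It begins with the standard basis vectors and their sum, each repeated $c^2\mu$ times. It ends with vectors $(b\beta,0,\dots,0)$, where the $\beta$ are prime to $\ell$ and $\sum\beta^2\equiv0\bmod\ell^2$. Since $-1$ and $-2$ are squares modulo $\ell^2$, such a list exists for every $k_j\geq(n+1)c^2\mu+2$.

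Put $\mathbb L=\bigoplus_jL_j^{k_j}$. Let $\Phi\colon\mathbb L\to L^n=L\otimes\ZZ^n$ send a vector $v$ in the copy of $L_j$ indexed by $w$ to $v\otimes w$. This map is equivariant and surjective, and $\Phi\Phi^*\equiv0\bmod c^2$. Put
$$F=\Phi^{-1}(P),\qquad L'=F+\Phi^*(P^\#).$$
Since $P^\#\subset c^{-1}L^n$, the $\Gamma$-lattice $L'$ is integral. We have $F^\#=\mathbb L+\Phi^*(P^\#)$, $L'\cap\mathbb L=F$ and $[L':F]=[P^\#:L^n]=[\mathbb L:F]$. So $L'$ is unimodular.

The index of $F$ in $\mathbb L$ does not depend on $\mu$ or on the $k_j$. By Schreier's lemma, $\mathbb L$ and $F$ are therefore generated by vectors of norm at most some constant $c'$ independent of them. A vector of $F^\#\setminus\mathbb L$ has at least $c^2\mu$ nonzero coordinates, each of norm at least $c^{-2}$. We take $\mu>c'$. As a projector $e$ of $L'$ does not increase norms, it preserves $F$. It then preserves $F^\#$, and so $\mathbb L$ by the same argument.

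Thus $e$ acts by a projector $e_w$ on each copy of $L_j$. It induces an endomorphism of $\mathbb L/F=L^n/P$, and hence of $(L/\ell L)^n$, which sends $v\otimes w$ to $e_wv\otimes w$. By the choice of the lists, $e_w$ does not depend on $w$. So $e$ comes from a projector of $L$ which preserves $P$, and $e\in\{0,1\}$. The ranks $\sum k_j\rk L_j$ include all large multiples of the greatest common divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indec}]
The greatest common divisor of the ranks in Theorem \ref{existence} divides $d^*$, so Proposition \ref{large} gives the first assertion. Cases 2 and 3 follow from Propositions \ref{seven} and \ref{three}, by applying Proposition \ref{step} repeatedly to $L^2$ and to the good lattices they provide.

For case 1, take an indecomposable positive definite unimodular $\ZZ$-lattice $\Lambda$ of rank $k$, which exists for all $k\geq14$ (see \cite{OM75}). Conjugation permutes the components of $R\otimes\Lambda$ and acts trivially modulo a ramified prime, so it preserves each component. Every projector is therefore defined over $\ZZ$, and the rational lattice $R\otimes\Lambda$ is indecomposable.
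\end{proof}

\section{Enumeration in prime dimension}\label{sect5}

Let $p$ be an odd prime and suppose $h>1$. By Theorem \ref{necessary}, the set $\ARQ(p)$ is empty unless $h=p$, which we now assume. This is a case $g=d$, not covered by Theorem \ref{indec}.

Let $\fa$ be a nonprincipal ideal prime to $p\Delta$, and write $\fa^p=\alpha R$. The field $F=K(x)$, with $x^p=\alpha$, is a CM field in which $x\overline x=\Nm\fa$. Its real subfield $F^+$ has degree $p$. Let $\rho$ be the $2$-rank of the narrow class group of $F^+$.

\begin{theo}\label{count}
If $\alpha$ is not a $p$-th power in $K\otimes\QQ_p$, then
$$\#\ARQ(p)=2^\rho-1.$$
Otherwise $p\cO_{F^+}=\mathfrak p\fP^{p-1}$ for two primes $\mathfrak p\neq\fP$, and
$$\#\ARQ(p)=2^{\rho'}+\varepsilon2^\rho-1.$$
Here $\rho'$ is the $2$-rank of the narrow ray class group modulo $\fP$, and $\varepsilon$ is $1$ if the narrow class of $\fP$ is a square and $0$ if it is not.
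\end{theo}
\begin{proof}
\textbf{First step: reduction to ideals of $F$.} Let $L$ be a rational unimodular lattice of rank $p$. Let $G/K^\times$ be a Sylow $p$-subgroup of its linear symmetries modulo $K^\times$, and let $U_p$ be the $p$-part of the torsion subgroup of $G$. Nontrivial irreducible representations of $U_p$ over $K$ have even dimension, so $V^{U_p}\neq0$. An element $\phi\in G$ with $\fa_\phi=\fa$ satisfies $\phi^p=\pm\alpha$ on this subspace. As $\alpha$ is not a $p$-th power in $K$, the subspace is all of $V$. Hence $U_p=1$, the group $G/K^\times$ has order $p$, and $G$ contains a unique $\phi$ with $\fa_\phi=\fa$ and $\phi^p=\alpha$. By Sylow's theorem, $\phi$ is determined by $L$ up to conjugation by $\Aut(L)$.

Letting $x$ act as $\phi$ identifies $V$ with $F$. Then $L$ becomes a module $I$ over the order $\Omega=\bigoplus_j\fa^{-j}x^j$, and $H(v,w)=\frac1p\Tr_{F/K}(\delta v\overline w)$ with $\delta\in F^+$ totally positive. The pair $(I,\delta)$ is unique up to replacing it by $(cI,\delta/c\overline c)$ with $c\in F^\times$. Conversely, every such pair gives a lattice invariant under $\Cl$, whose conjugate corresponds to $(\overline I,\delta)$. By Hilbert's Theorem 90, the rational lattices are those with a representative such that $I=\overline I$. For two such representatives, $c/\overline c$ is a unit with all absolute values $1$. It is thus a root of unity, and it equals $\pm1$ because $F/K$ is not Galois. So $c\in F^+\cup\sqrt\Delta F^+$.

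The number $q=|\Delta|$ is a prime different from $p$. The ring $\Omega/\sqrt\Delta\Omega$ is isomorphic to $\FF_q[t]/(t^p-1)$, with conjugation $t\mapsto t^{-1}$. Hence exactly one finite prime $\fq_0$ of $F^+$ ramifies in $F$, and $q$ has valuation $1$ there. We remove the ambiguity by $\sqrt\Delta$ by requiring $v_{\fq_0}(\delta)$ to be even. It remains to count, for each such $\delta$ modulo squares, the self-dual modules $I=\overline I$.

\medskip\noindent\textbf{Second step: the local count.} The order $\Omega$ is self-dual for $\delta=1$, and it is maximal away from $p$. Where it is maximal, self-duality means $\delta I^2=\Omega$. This has one solution if the valuations of $\delta$ are even and none otherwise. Let $\Sigma$ be the group of totally positive elements of $F^+$ with all valuations even, modulo squares. Then $\#\Sigma=2^\rho$. Indeed, without the sign condition the group has dimension $p+\rho_0$, where $\rho_0$ is the $2$-rank of the ordinary class group, and its signatures form a subspace of codimension $\rho-\rho_0$ in $\FF_2^p$.

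If $\alpha$ is not a $p$-th power in $K\otimes\QQ_p$, then it is not one at any prime above $p$, since $\alpha\overline\alpha$ is a $p$-th power. So $\alpha=\beta^p(1+p\gamma)$ with $\beta,\gamma\in R_p^\times$. Then $x/\beta-1$ satisfies an Eisenstein polynomial, $\Omega$ is maximal, and there are $2^\rho$ rational unimodular lattices.

Otherwise $\Omega_p\simeq R_p[t]/(t^p-1)$. As $p$ is unramified in $K$, modules stable under conjugation descend to the fixed ring, which is
$$\Omega_p^+=\{(a,b)\in\ZZ_p\times\cO_\fP\mid a\equiv b\bmod\fP\}$$
with $\cO_\fP$ totally ramified of degree $p-1$ over $\ZZ_p$. This gives the factorization of $p$. Let $\cO=\ZZ_p\times\cO_\fP$. A module $I$ with $I\cO=\cO$ contains the conductor $\mathfrak p\fP$ and corresponds to a subspace of $\FF_p^2$ projecting onto both factors. So every module is of the form $c\cO$ or $c\Omega_p^+$. Their duals are $(\delta c)^{-1}\mathfrak p\fP$ and $(\delta c)^{-1}\Omega_p^+$.

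There is a self-dual module of the first kind, and only one, exactly when $\delta$ has odd valuation at $\mathfrak p$ and at $\fP$. The narrow class of $\mathfrak p$ is a square, so this gives $\varepsilon2^\rho$ lattices.

For the second kind we need $\delta\in\Sigma$. The norm of $\delta$ is then a rational square. Its local norm at $\fP$ is a square too, since norms of units are $1$ modulo $p$. So $\delta$ is a square at $\mathfrak p$. The condition $\delta c^2\in(\Omega_p^+)^\times$ therefore has two solutions modulo $(\Omega_p^+)^\times$ if $\delta$ is a square at $\fP$, and none otherwise. Write $\Cl^+$ and $\Cl^+_\fP$ for the two narrow class groups. The exact sequence
$$\Sigma\longrightarrow\FF_p^\times/\FF_p^{\times2}\longrightarrow\Cl^+_\fP\otimes\FF_2\longrightarrow\Cl^+\otimes\FF_2\longrightarrow0$$
shows that this gives $2^{\rho'}$ lattices.

\medskip\noindent\textbf{Third step: the decomposable lattice.} Since $\phi$ acts irreducibly, it permutes the components of $L$ transitively. So the only decomposable lattice counted above is $\bigoplus_j\fa^j\star R$, and we subtract $1$.
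\end{proof}

For example, let $\Delta=-23$ and $\alpha=(3+\sqrt{-23})/2$. Then $F^+=\QQ(\theta)$ with $\theta^3-6\theta-3=0$. This field is totally ramified at $3$ and has class number $1$, and the units $-1$, $\theta+2$ and $2\theta+1$ have independent signatures. So $\rho=0$ and $\ARQ(3)$ is empty, in agreement with \cite[Table 2]{Nar}. In particular, the bound $k\geq2$ in Theorem \ref{indec} is sharp. For this field Theorems \ref{necessary} and \ref{indec} now settle every dimension: $\ARQ(g)$ is nonempty exactly for $g=6,9,12,\dots$

\end{document}
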